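\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{claim}{Claim}
\newtheorem{fact}{Fact}
\newcommand{\F}{\mathbb{F}}
\newcommand{\eps}{\varepsilon}
\newenvironment{pf}{\par\noindent{\bf Proof:}\ }{\hfill$\Box$\par\medskip}

\title{The recognition of block sizes of designs and of degree
sequences of linear hypergraphs is NP-complete}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A pairwise balanced design is a family of subsets, called blocks, that
covers every pair of points exactly once. In 1981, Erd\H{o}s asked for a
necessary and sufficient condition for a sequence of integers to be the
list of block sizes of such a design on $n$ points. We prove that
recognizing these sequences is NP-complete, so that no efficiently
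checkable condition exists unless P $=$ NP. We also prove that recognizing
the degree sequences of linear $k$-uniform hypergraphs is NP-complete for
every fixed $k\ge 2400$. Both reductions are from 3-Partition. The main
ingredient is a construction, of polynomial size, of linear spaces whose
points carry many different weights and whose lines all have weight $t$ or
$t+1$.
\end{abstract}

\section{Introduction}

Let $[n]=\{1,\dots,n\}$, and let $X_1,\dots,X_m\ge2$ be integers. The
sequence $(X_i)$ is called block-compatible for $n$ if there are sets
$A_1,\dots,A_m\subseteq[n]$ with $|A_i|=X_i$ such that every pair of
elements of $[n]$ lies in exactly one $A_i$. Equivalently, the edges of
$K_n$ can be partitioned into cliques of orders $X_1,\dots,X_m$. The
equation $\sum_i\binom{X_i}2=\binom n2$ is necessary but not sufficient.
Erd\H{o}s \cite{erdos} asked for a necessary and sufficient condition; this
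is the first question of Problem 732 in \cite{bloom}. We prove that
block-compatibility is NP-complete (Theorem~\ref{th:blocks}). Thus there is
no condition that can be tested in polynomial time unless P $=$ NP, and no
complete family of obstructions with short certificates unless
NP $=$ coNP. The same construction shows that recognizing the degree
sequences of linear $k$-uniform hypergraphs is NP-complete for each fixed
$k\ge2400$ (Theorem~\ref{th:degrees}).

Erd\H{o}s also asked how many block-compatible sequences there are. Alon
\cite{alon} answered that question by showing that their number is
$2^{\Theta(\sqrt n\log n)}$. Holyer \cite{holyer} proved that partitioning
a given graph into cliques of a fixed order at least $3$ is NP-complete,
and Colbourn \cite{colbourn} proved the same for embedding a given partial
Steiner triple system in a system of given order. In those problems the
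input contains a structure in which gadgets can be placed. Here it is only
a list of numbers.

The closest earlier result is that of Deza, Levin, Meesum and Onn
\cite{dlmo}, who proved that recognizing the degree sequences of
$3$-uniform hypergraphs is NP-complete. They start from 3-Partition and
choose degrees for which a weighted inequality is tight, and we do the
same. Their hypergraphs contain all triples of positive weight, and so are
not linear in general. Conditions on the degrees of linear $3$-uniform
hypergraphs are studied in \cite{kkkl}. We know of no earlier hardness
result for either of our two problems.

We give each point a positive integer weight and write $c(L)$ for the total
weight of a line $L$. For every integer $t$,
\[
(c(L)-t)(c(L)-t-1)\ge0 .
\]
This is a hypermetric inequality \cite{dl}, and summing it over the lines
is a weighted form of the variance method of design theory \cite{stinson}.
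We choose the degrees and the number of lines so that the sum must vanish.
Then all lines have weight $t$ or $t+1$, and the lines through one heavy
point solve an instance of 3-Partition.

Most of the work lies in the converse, where all the other lines have to be
constructed. Existence theorems for designs with a fixed number of colours,
such as \cite{lw}, do not suffice, because the number of weights grows with
the instance and the design must have polynomial size. The construction is
in Section~\ref{sec:dec}. It uses signed designs in the manner of Graver
and Jurkat \cite{gj}, a finite field construction of Wilson \cite{wilson},
the averaging of local corrections as in \cite{bklmo}, and a decomposition
theorem for dense multipartite graphs \cite{bklot,montgomery}. The plan of
setting aside a template and correcting errors inside it is that of Keevash
\cite{keevash}.

\section{Preliminaries and Notation}\label{sec:prelim}

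A {\bf linear system} on a finite set $V$ of {\bf points} is a list of
subsets of $V$, called {\bf lines}, such that every pair of points lies in
at most one line. Lines with fewer than two points are allowed and may be
repeated. The {\bf degree} of a point is the number of lines containing it.
A {\bf linear $k$-uniform hypergraph} is a linear system whose lines all
have $k$ points. A pair is {\bf covered} by each set that contains it.

An instance of {\bf 3-Partition} consists of integers $B,a_1,\dots,a_{3m}$
with $0<a_i<B$ and $\sum_i a_i=mB$. It asks whether the indices can be
partitioned into $m$ triples, each with sum $B$. This is NP-complete when
the numbers are written in unary \cite{gareyjohnson}.

We use the following result of Barber, K\"uhn, Lo, Osthus and Taylor
\cite{bklot}, which rests on the fractional result of Montgomery
\cite{montgomery}.

\begin{fact}\label{fact:dense}
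For every $r\ge3$ there are $\eps_r>0$ and $M_r$ with the following
property. Let $G$ be an $r$-partite graph whose parts all have size
$M\ge M_r$. Suppose that each vertex has equally many neighbours in each of
the other parts, and that this number is at least $(1-\eps_r)M$. Then the
edges of $G$ can be partitioned into copies of $K_r$.
\end{fact}

The {\bf excess} of a list of sets is the sum, over all covered pairs, of
the number of sets covering the pair minus one. The list is a linear system
exactly when its excess is zero.

\begin{lemma}\label{lem:swap}
Let $Q,Q'$ be sets in a list, $v\in Q\setminus Q'$ and
$v'\in Q'\setminus Q$. Suppose that some pair $\{u,v\}\subseteq Q$ is
covered more than once, and that no pair joining $v'$ to $Q\setminus\{v\}$
or $v$ to $Q'\setminus\{v'\}$ is covered. Then exchanging $v$ and $v'$
between $Q$ and $Q'$ lowers the excess.
\end{lemma}
\begin{pf}
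Every new pair is covered once, and $\{u,v\}$ is covered once less.
\end{pf}

Throughout, $h$ is an integer larger than a suitable absolute constant
$h_0$. The constants in $O(\cdot)$ and $\Omega(\cdot)$ are absolute. Put
\[
s=2400,\qquad t=sh,\qquad \theta=400h-1,\qquad \Lambda=t(t+1)/2 .
\]
Every point $v$ has an integer {\bf weight} $c_v\ge h$, and
$c(S)=\sum_{v\in S}c_v$. A set of weight $t$ or $t+1$ therefore has at most
$s$ points.

Introduce a variable $x_v$ for each point, and put
\[
x(S)=\sum_{v\in S}x_v,\qquad
\langle S\rangle=1+x(S)+\sum_{\{u,v\}\subseteq S}x_ux_v .
\]
Thus $\langle S\rangle$ is $\prod_{v\in S}(1+x_v)$ truncated at degree $2$.
A {\bf monomial} will mean one of $1$, $x_v$, $x_ux_v$ with $u\ne v$. Define
an integer valued linear functional $\lambda$ by
\[
\lambda(1)=\Lambda,\qquad \lambda(x_v)=c_v(c_v-2t-1)/2,\qquad
\lambda(x_ux_v)=c_uc_v .
\]
Expanding the right hand side below gives
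\begin{equation}\label{eq:lambda}
\lambda\langle S\rangle=(c(S)-t)(c(S)-t-1)/2 .
\end{equation}
This is non-negative, and is zero exactly when $c(S)\in\{t,t+1\}$.

Most points will be {\bf helpers}, of which there are two kinds. A
{\bf coarse} point has weight $h$. A {\bf fine} point has weight $134h+u$,
where $0\le u<h$ is its {\bf residue}. Put $\pi_h=131/2$, and $\pi_c=1/h$
for each fine weight $c$. For a multiple $F$ of $2h$, let $V(F)$ be a set
of helpers with $\pi_cF$ points of each weight $c$. It has $F$ fine points
and $133F/2$ points in all.

A set of helpers is {\bf mixed} if it has weight $t$ or $t+1$ and contains
$11$, $12$ or $13$ fine points. It is {\bf pure} if it consists of $s$
coarse points, and {\bf good} if it is mixed or pure. The {\bf type} of a
good set is the vector $\tau$ whose entry $\tau_c$ counts its points of
weight $c$.

\section{The problems are in NP}

In both problems the input sequence is listed term by term. The terms may
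be in binary or in unary. Our reductions produce numbers of polynomial
magnitude, so they apply to both encodings.

\begin{proposition}\label{prop:blocks}
Deciding whether $(X_1,\dots,X_m)$ is block-compatible for $n$ is in NP.
\end{proposition}
\begin{pf}
The case $m\le1$ is trivial. A design with $m\ge2$ blocks has $n\le m$, by
the de Bruijn--Erd\H{o}s theorem \cite{dbe}. Its incidence matrix is
therefore a certificate of polynomial size.
\end{pf}

\begin{proposition}\label{prop:degrees}
For fixed $k\ge2$, deciding whether $(d_1,\dots,d_n)$ is the degree
sequence of a linear $k$-uniform hypergraph is in NP.
\end{proposition}
\begin{pf}
Such a hypergraph has at most $\binom n2$ lines, and their list is a
certificate.
\end{pf}

\section{Decompositions into good sets}\label{sec:dec}

The aim of this section is Lemma~\ref{lem:dec}. We prepare for it with a
fractional, a signed and an approximate decomposition.

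\begin{lemma}\label{lem:frac}
There are positive rationals $\mu_\tau=\Omega(h^{-12})$, one for each type
and computable in time polynomial in $h$, such that for all helper weights
$c,c'$,
\begin{equation}\label{eq:frac}
\sum_\tau\mu_\tau\,\tau_c(\tau_{c'}-\mathbf 1_{c=c'})=\pi_c\pi_{c'} .
\end{equation}
\end{lemma}
\begin{pf}
Let $\gamma=\theta/2$. The mean fine weight is $\bar c=134h+(h-1)/2$, so
$\gamma-\bar c=h\pi_h$. For a residue $u$ put
\[
\nu(u)=\frac{t+\frac12-(134h+u)}{\gamma}\in(11.325,\,11.331),
\]
\[
\rho_{11}(u)=\frac{1/5}{\nu(u)},\qquad
\rho_{12}(u)=\frac{3/5-(\nu(u)-11)}{\nu(u)},\qquad
\rho_{13}(u)=\frac{1/5+(\nu(u)-11)}{\nu(u)} .
\]
Then
\begin{equation}\label{eq:rho}
\sum_j\rho_j(u)=1/\nu(u),\qquad \sum_j(j-1)\rho_j(u)=1 .
\end{equation}
Let $\bar\rho_j$ be the mean of $\rho_j$. The maximum of $\rho_j$ is less
than $1.03$ times its minimum, so
\[
D_j(u_1,\dots,u_j):=\bar\rho_j+\sum_{i=1}^j(\rho_j(u_i)-\bar\rho_j)
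\ge\bar\rho_j/2 .
\]

For each $j\in\{11,12,13\}$, choose $e\in\{0,1\}$ uniformly, and then
residues $u_1,\dots,u_j$ uniformly subject to $\sum_iu_i\equiv e\pmod h$.
Fine points with these residues are completed by a unique positive number
of coarse points to weight $t+e$. Give the resulting type a mass equal to
$D_j/j$ times the probability of the outcome. Let $\mu_\tau$ be the total
mass given to $\tau$. Every mixed type receives mass $\Omega(h^{-12})$.
Until the last paragraph of the proof, sums over $\tau$ are over mixed
types.

The variable $e$ and any three of the $u_i$ are independent and uniform.
If $c,c'$ are fine weights with residues $u,u'$, the left side of
(\ref{eq:frac}) is therefore
\[
h^{-2}\sum_j(j-1)\big(\rho_j(u)+\rho_j(u')-\bar\rho_j\big)=h^{-2},
\]
by (\ref{eq:rho}). Writing $c(\tau)$ for the weight of a set of type
$\tau$, we get in the same way, for a fine weight $c$ with residue $u$,
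\[
\sum_\tau\mu_\tau\tau_c\,(c(\tau)-c)
=h^{-1}\sum_j\rho_j(u)\,(t+\tfrac12-c)=\gamma/h .
\]
By the case already proved, the other fine points of the set contribute
$\bar c/h$ to this sum. The coarse points thus contribute
$(\gamma-\bar c)/h=\pi_h$, which gives (\ref{eq:frac}) for $c$ fine and
$c'=h$.

It remains to treat two coarse points. Let $j(\tau)$ be the number of fine
points of $\tau$, and put
\[
g_1(\tau)=\sum_{c\text{ fine}}\tau_c(\gamma-c),\qquad
g_2(\tau)=\sum_{c\text{ fine}}\tau_c(\gamma-c)^2 .
\]
The cases already proved give
$\sum\mu_\tau\tau_hg_1=h\pi_h^2$ and
$\sum\mu_\tau g_1^2=h^2\pi_h^2+\sum\mu_\tau g_2$. Since
$h\tau_h-g_1(\tau)=c(\tau)-\gamma j(\tau)$, it follows that
\[
h^2\Big(\pi_h^2-\sum_\tau\mu_\tau\tau_h^2\Big)
=\sum_\tau\mu_\tau\Big(g_2(\tau)-\big(c(\tau)-\gamma j(\tau)\big)^2\Big).
\]
Here $g_2(\tau)\ge11(65h)^2$. Also $12\gamma=t-6$, so
$|c(\tau)-\gamma j(\tau)|\le201h$. As $11\cdot65^2>201^2$, the right side
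is positive. Hence
\[
\pi_h^2-\sum_\tau\mu_\tau\tau_h(\tau_h-1)\ge\sum_\tau\mu_\tau\tau_h=\Omega(1).
\]

Give the pure type the left side of this inequality, divided by $s(s-1)$.
This proves (\ref{eq:frac}). There are $O(h^{12})$ outcomes and the
formulas are explicit, so the $\mu_\tau$ can be computed in polynomial
time.
\end{pf}

Put $\kappa_c=\pi_c^{-1}\sum_\tau\mu_\tau\tau_c$. Summing (\ref{eq:frac})
over $c'$ shows that $\kappa_c$ lies between two positive constants. For
$F/h\ge s$, define a function $y_F$ on the good subsets of $V(F)$ by
dividing the mass $\mu_\tau F^2$ equally among the sets of type $\tau$. By
symmetry and (\ref{eq:frac}), the sum of $y_F$ over the sets containing
\begin{equation}\label{eq:y}
\begin{array}{ll}
\text{a given point of weight $c$}&\text{is }\kappa_cF,\\
\text{two given points of different weights}&\text{is }1,\\
\text{two given points of weight $c$}&\text{is }\pi_cF/(\pi_cF-1).
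\end{array}
\end{equation}

Call a set of helpers {\bf rich} if it has exactly $10^4$ points of each
helper weight. A {\bf reference} is a polynomial
$\omega=(x_p-x_q)(x_{p'}-x_{q'})$, where $p,q,p',q'$ are distinct fine
points with $c_p-c_q=c_{p'}-c_{q'}=1$. Note that $\lambda(\omega)=1$. A
polynomial has {\bf cost} at most $T$ in a set $K$ if it is a sum of at
most $T$ terms $\pm\langle S\rangle$ with $S\subseteq K$ mixed.

\begin{lemma}\label{lem:signed}
Let $K$ be rich and let $\omega$ be a reference in $K$. For every monomial
$f$ on $K$, the polynomial $f-\lambda(f)\omega$ has cost $O(h^3)$ in $K$.
\end{lemma}
\begin{pf}
A {\bf trade} is a pair $(U,U')$ of disjoint subsets of $K$, each of weight
at most $270h$, whose numbers of fine points differ by at most one, and
whose {\bf gap} $c(U)-c(U')$ is $0$ or $1$. Its {\bf form} is $x(U)-x(U')$.

\begin{claim}\label{cl:trade}
If two trades have no point in common and at least one has gap $0$, then
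the product of their forms has cost at most $4$.
\end{claim}
Let the trades be $(U,U')$ and $(W,W')$. Each side has at most two fine
points. Choose a set $S$ of further fine points so that the least number of
fine points in the four sets
\[
S\cup U\cup W,\quad S\cup U'\cup W,\quad S\cup U\cup W',\quad S\cup U'\cup W'
\]
is $11$, and so that the weight of the last set is divisible by $h$. This
weight is at most $(540+11\cdot135)h<t$. Add coarse points to $S$ to make
it $t$. All four sets are now mixed. With signs $+,-,-,+$, their
polynomials sum to the product of the two forms. This proves the claim.

\medskip
A {\bf kit} consists of fine points $o_0,\dots,o_{h-1}$, with $o_u$ of
residue $u$, and a set $Z$ of $135$ coarse points. It contains the trades
$(\{o_{u+1}\},\{o_u\})$ and $(Z,\{o_{h-1}\})$ of gap $1$, and the trades
$(\{o_0\},Z\setminus\{z\})$, $z\in Z$, of gap $0$. Call these {\bf basic}.
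The identities
\begin{align*}
x_z&=\big(x(Z)-x_{o_{h-1}}\big)+\sum_{i<h-1}(x_{o_{i+1}}-x_{o_i})
+\big(x_{o_0}-x(Z\setminus\{z\})\big),\\
x_{o_u}&=\sum_{i<u}(x_{o_{i+1}}-x_{o_i})
+\big(x_{o_0}-x(Z\setminus\{z\})\big)+\sum_{z'\in Z\setminus\{z\}}x_{z'}
\end{align*}
show that every variable of a kit is a sum of $O(h)$ forms of its basic
trades.

Let $a,a'$ be the forms of disjoint basic trades of gap $1$, and let
$a_0a_0'$ be a reference disjoint from both. Then $a-a_0$ and $a'-a_0'$ are
forms of trades of gap $0$. By Claim~\ref{cl:trade},
\[
aa'-a_0a_0'=(a-a_0)a'+a_0(a'-a_0')
\]
has cost at most $8$. This applies also when $aa'$ is $\omega$. Passing
through a reference disjoint from $a$, $a'$ and $\omega$, we see that
$aa'-\omega$ has cost at most $16$.

Given $u\ne v$, put them in disjoint kits and expand $x_ux_v$ into $O(h^2)$
products of forms. It follows that $x_ux_v$ differs from an integer
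multiple of $\omega$ by a polynomial of cost $O(h^2)$.

For a basic trade $(U,U')$, choose $S$ as in the claim so that $S\cup U$
and $S\cup U'$ are mixed. Then
$\langle S\cup U\rangle-\langle S\cup U'\rangle$ is the form of the trade
plus $O(1)$ signed quadratic monomials. So the form differs from a multiple
of $\omega$ at cost $O(h^2)$, and each $x_v$ does so at cost $O(h^3)$.
Expanding $\langle S\rangle$ for one mixed set $S$ gives the same for the
monomial $1$. In every case, applying $\lambda$ and using
(\ref{eq:lambda}) shows that the multiple is $\lambda(f)\omega$.
\end{pf}

From now on put $g=2h^{8s}$ and $\eta=1/g$. The next proof is Wilson's
construction for reducing the index of a design \cite{wilson}, carried out
in a field extension of bounded degree.

\begin{lemma}\label{lem:template}
One can compute, in time polynomial in $h$, a multiple $F_0$ of $2h$ with
$hg\le F_0\le h^{O(1)}$ and the following property. There is a linear
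system of good sets on $V(F_0)$ in which each point lies in $O(\eta F_0)$
uncovered pairs, and each point of weight $c$ has degree
$\kappa_cF_0+O(\eta F_0)$.
\end{lemma}
\begin{pf}
Number the points of $V(hg)$ from $1$ to $N_1$, and let $q$ be the least
prime above $gN_1^s$. Take $\lfloor q(1-\eta)y_{hg}(S)\rfloor$ copies of
each good set $S$. There are at most $N_1^s<\eta q$ good sets. By
(\ref{eq:y}), every pair lies in between $(1-2\eta)q$ and $q$ copies, and a
point of weight $c$ lies in $q\kappa_chg(1+O(\eta))$ copies. For each pair
$i<j$, give the copies containing it distinct labels $r_{ij}\in\F_q$.

Let $E$ be the field with $q^{2s+1}$ elements, and let $\phi:E\to\F_q$ be a
non-zero linear map. Choose distinct $\alpha_1,\dots,\alpha_{N_1}\in E$ in
turn so that, for each $j$, any at most $s$ of the elements
$1/(\alpha_j-\alpha_i)$, $i<j$, are linearly independent over $\F_q$. This
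is possible. Indeed, a relation makes $\alpha_j$ a zero of one of at most
$(N_1q)^s$ non-zero rational functions, each with fewer than $s$ zeros, and
$N_1+s(N_1q)^s<|E|$.

For each copy $S$, this independence lets us choose $a_j\in E$ for
$j\in S$, in increasing order of $j$, so that
\[
\phi\Big(\frac{a_j-a_i}{\alpha_j-\alpha_i}\Big)=r_{ij}
\qquad(i<j,\ i,j\in S).
\]
On $V(hg)\times E$, with weights taken from the first coordinate, form the
lines
\[
\{(i,\ a_i+z+\alpha_iw):i\in S\},\qquad z\in E,\ w\in\ker\phi .
\]
For $i<j$ in $S$, the pair $(i,p),(j,p')$ lies in exactly one of these
lines if $\phi((p'-p)/(\alpha_j-\alpha_i))=r_{ij}$, and in none otherwise.
So the lines from all the copies form a linear system. Each point $(i,p)$
lies on $|E|/q$ lines from every copy containing $i$. The lemma follows
with $F_0=hg|E|$.
\end{pf}

Fix a constant $\eps>0$ such that $1/\eps$ is an integer,
$\eps<1/(16s)$, and $\eps\le\eps_r$ for $3\le r\le s$. Put
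\[
N=|V(F_0)|,\qquad M=N^{3s}/\eps,\qquad F=F_0M,\qquad n=|V(F)|=NM .
\]
All of these are bounded by a polynomial in $h$.

\begin{lemma}\label{lem:dec}
Let $G_0$ be a graph on $V(F)$ of maximum degree at most $h^2$. Let $d_v$,
$v\in V(F)$, be integers with $|d_v-\kappa_{c_v}F|\le h^3$. Suppose that
$\lambda(\Theta)$ is divisible by $\Lambda$, where
\[
\Theta=\sum_vd_vx_v+\sum_{\{u,v\}\notin G_0}x_ux_v .
\]
Then there is a linear system of good sets on $V(F)$ which covers exactly
the pairs outside $G_0$, and in which each $v$ has degree $d_v$.
\end{lemma}
\begin{pf}
Replace each point of $V(F_0)$ by a {\bf cell} of $M$ points of the same
weight, to obtain $V(F)$. The lines of Lemma~\ref{lem:template} become sets
of cells, which we call {\bf template sets}. Two distinct cells are
{\bf adjacent} if they lie in a common template set. Let $H$ be the graph
joining all pairs of points in adjacent cells. Every point has $O(\eta n)$
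non-neighbours in $H$. The number $r_v$ of template sets containing the
cell of $v$ satisfies $r_vM=\kappa_{c_v}F+O(\eta n)$. Every weight is
carried by $\Omega(n/h)$ points.

\begin{claim}\label{cl:cover}
There is a linear system $\mathcal A$ of good sets which covers no edge of
$G_0$ and covers every pair outside $H\cup G_0$, such that the following
holds. Let $G_1$ consist of $G_0$ and the pairs covered by $\mathcal A$.
Every point has degree $O(\eta^{1/2}n)$ in $\mathcal A$, and has
$O(\eta^{1/4}M)$ neighbours in $G_1$ in each cell adjacent to its own.
\end{claim}
Process the pairs outside $H\cup G_0$ one at a time, and let $G_1$ denote
the graph built so far. Call a point {\bf busy} if it lies in at least
$\eta^{1/2}n$ chosen sets. For a point $v$ and a cell $X$, call $(v,X)$
{\bf full} if $v$ has at least $\eta^{1/4}M$ neighbours in $X$ in $G_1$.

Extend the current pair, one point at a time, to a set of some type that
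contains its two weights. Each added point $z$ is required not to be busy.
For each point $u$ already in the set, we also require that
$\{u,z\}\in H\setminus G_1$ and that neither $(u,\text{cell of }z)$ nor
$(z,\text{cell of }u)$ is full.

There are $O(\eta n^2)$ sets in all, so $O(\eta^{1/2}n)$ points are busy. A
point belongs to $O(\eta n)$ of the pairs being processed, and is not added
once it is busy. So its degrees in $\mathcal A$ and in $G_1$ stay
$O(\eta^{1/2}n)$. Counting the edges of $G_1$ at $u$, and at the cell of
$u$, shows that the conditions on fullness exclude $O(\eta^{1/4}n)$ points
$z$. Hence $O(\eta^{1/4}n)$ points are excluded altogether, and a point of
the required weight is always available. A set gives any point at most two
new neighbours in one cell, so the last assertion of the claim follows from
the conditions on fullness. This proves the claim.

\medskip
For a cell $X$ adjacent to the cell of $v$, let $\ell(v,X)$ be the number
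of neighbours of $v$ in $X$ in $G_1$. Put
\[
d'_v=d_v-\deg_{\mathcal A}(v)-(1-\eps)Mr_v
=\eps\kappa_{c_v}F+O(\eta^{1/2}n).
\]
A {\bf pattern} is a set $\Pi$ of pairwise adjacent cells whose
transversals are good. The good cliques of $H$ are exactly the transversals
of patterns, and there are at most $N^s$ patterns. We look for numbers
$\delta(v,\Pi)$, for $v$ in a cell of $\Pi$, which will count transversals
of $\Pi$ through $v$. The requirements are these.
\begin{enumerate}
\item[(i)] For each $\Pi$, the sum $\sum_{v\in X}\delta(v,\Pi)$ is the same
for all $X\in\Pi$.
\item[(ii)] $\sum_{\Pi\ni X}\delta(v,\Pi)=\eps M-\ell(v,X)$ for each $v$
and each cell $X$ adjacent to the cell of $v$.
\item[(iii)] $\sum_\Pi\delta(v,\Pi)=d'_v$ for each $v$.
\end{enumerate}
Let $y$ be the restriction of $\eps y_F$ to cliques of $H$. A good clique
$S$ has $y(S)=\Omega(h^{-12}n^{2-|S|})$. For a transversal $S$ of $\Pi$ put
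$\Delta_\Pi=y(S)M^{|S|-1}$. Since $h\le N$,
\begin{equation}\label{eq:Delta}
\Delta_\Pi=\Omega(MN^{-s-10})=\Omega(N^{2s-10}).
\end{equation}

\begin{claim}\label{cl:real}
Conditions (i)--(iii) have a real solution with
$\frac12\Delta_\Pi\le\delta(v,\Pi)\le\frac32\Delta_\Pi$.
\end{claim}
For adjacent cells $X,Y$, let $\ell(X,Y)$ be the number of edges of $G_1$
between them. For $u\in X$ and $v\in Y$ put
\[
J(u,v)=\eps-\frac{\ell(u,Y)}M-\frac{\ell(v,X)}M+\frac{\ell(X,Y)}{M^2}
=\eps+O(\eta^{1/4}).
\]
Then $\sum_{u\in X}J(u,v)=\eps M-\ell(v,X)$. We shall alter $y$, changing
each value by at most half, so that its sum is $J(u,v)$ on every edge of
$H$ and $d'_v$ on every point. Summing the altered function over the
transversals of $\Pi$ through $v$ then gives $\delta(v,\Pi)$.

A random set of given type through a point, or through an edge of $H$,
fails to be a clique with probability $O(h\eta)$. By (\ref{eq:y}), the
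error of $y$ is therefore $O(\eta^{1/4})$ on each edge of $H$ and
$O(\eta^{1/4}n)$ on each point.

Let $f$ be the monomial of a point or of an edge of $H$, and let $K$ be a
rich set containing its points. Apply Lemma~\ref{lem:signed} to $f$ and to
$1$, and eliminate $\omega$. Since $|\lambda(f)|\le\Lambda$, this expresses
$f$, up to a constant term, as a rational combination of mixed subsets of
$K$ whose coefficients have absolute sum $O(h^3)$. Average this combination
over all weight preserving injections of $K$ into $V(F)$ that fix the
points of $f$ and whose image is a clique of $H$. Since $|K|=O(h)$, the
last condition fails for a fraction $O(h^3\eta)<1/2$ of the injections. So
a mixed clique $S$ containing exactly $i$ points of $f$ gets a coefficient
of absolute value $O(h^{s+3}n^{i-|S|})$.

Multiply each averaged combination by the correction needed at its point or
edge, and add all of them to $y$. For given $S$ and $i$, there are
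$O(n^{2-i})$ edges and $O(n^{1-i})$ single points having exactly $i$ points
in $S$. So $y(S)$ changes by $O(h^{s+3}\eta^{1/4}n^{2-|S|})$. This is less
than $y(S)/2$, since $\eta^{1/4}\le h^{-2s}$. The claim is proved.

\begin{claim}\label{cl:int}
Conditions (i)--(iii) have an integer solution with
$\frac14\Delta_\Pi\le\delta(v,\Pi)\le2\Delta_\Pi$.
\end{claim}
For each $\Pi$, round the numbers of Claim~\ref{cl:real} up or down so that
every sum in (i) becomes the integer part of its former value. Then (i)
holds, so the rounded numbers are the degrees of some list $\mathcal B$ of
transversals. In (ii) and (iii), the right side minus the left side is now
an integer of absolute value at most $N^s$, which we call a {\bf deficit}.

For adjacent $X,Y$, the deficits at $(u,Y)$, $u\in X$, have the same sum as
those at $(v,X)$, $v\in Y$. Add $N^s$ to all of them, take a non-negative
integer matrix with these row and column sums, and subtract $N^s$ times a
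permutation matrix. The result is an integer matrix on $X\times Y$ whose
margins are the deficits, with absolute sum at most $3N^s$ in each row and
column. Let $R$ be the polynomial without constant term whose quadratic
coefficients are the entries of these matrices and whose linear
coefficients are the deficits in (iii). Write $R=f_1+\dots+f_L$, where each
$f_i$ is plus or minus the monomial of a point or an edge of $H$, and each
point occurs in at most $4N^{s+1}$ of the $f_i$.

The value of $\lambda$ modulo $\Lambda$ on an integer polynomial depends
only on the sums of its linear coefficients over each cell, and of its
quadratic coefficients over each pair of cells, equal or not. These sums
are the same for $R$ as for
\[
\Theta-\sum_{S\in\mathcal A}\langle S\rangle
-\sum_{S\in\mathcal B}\langle S\rangle
-(1-\eps)M^2\sum_T\langle S_T\rangle ,
\]
where $S_T$ is any one transversal of the template set $T$. Hence
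$\Lambda$ divides $\lambda(R)$.

Let $e_i\in[0,\Lambda)$ be the remainder of $\lambda(f_1+\dots+f_i)$ modulo
$\Lambda$, so that $e_0=e_L=0$. Choose a reference $\omega_0$ on a clique
of $H$. For $i=1,\dots,L$, choose a reference $\omega_i$ whose points are
joined in $H$ to each other and to the points of $f_i$ and $\omega_{i-1}$.
Then choose two rich cliques of $H$, one containing the points of $f_i$ and
$\omega_i$, the other containing those of $\omega_{i-1}$ and $\omega_i$.
Each step selects $O(h)$ points. We select them greedily, avoiding points
that have already been selected $N^{s+4}$ times. This excludes
$O(hn/N^3)$ points, and the adjacency conditions exclude $O(h\eta n)$. So
points of every weight remain available.

In the identity
\begin{align*}
f_i+e_{i-1}\omega_{i-1}-e_i\omega_i={}&
\big(f_i-\lambda(f_i)\omega_i\big)+e_{i-1}(\omega_{i-1}-\omega_i)\\
&+\big(\lambda(f_i)+e_{i-1}-e_i\big)\omega_i ,
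\end{align*}
the last coefficient is $0$ or $\pm\Lambda$. By Lemma~\ref{lem:signed},
the right side is, up to a constant, a signed sum of $O(h^5)$ polynomials
of mixed subsets of the two rich cliques. The left sides sum to $R$. Add
the signed degrees of all these sets to the rounded $\delta$. This keeps
(i), removes the deficits in (ii) and (iii), and changes each
$\delta(v,\Pi)$ by $O(h^5N^{s+4})=O(N^{s+9})$. The claim now follows from
(\ref{eq:Delta}).

\begin{claim}\label{cl:linear}
There is a linear system $\mathcal C$ of transversals of patterns, covering
no edge of $G_1$, with the degrees $\delta(v,\Pi)$ of Claim~\ref{cl:int}.
\end{claim}
By (i), some list $\mathcal C$ of transversals has these degrees. Choose it
to minimize the excess of $\mathcal C$ together with the edges of $G_1$. By
(ii), each point forms covered pairs with at most $\eps M$ points of any
adjacent cell. Suppose that a transversal $Q\in\mathcal C$ of $\Pi$
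contains a pair $\{u,v\}$ that is covered more than once.

The list contains at least $M\Delta_\Pi/4$ transversals $Q'$ of $\Pi$.
Write $v'$ for the point of $Q'$ in the cell of $v$. For at most
$s\eps M\cdot2\Delta_\Pi$ of them, $v'$ forms a covered pair with a point
of $Q\setminus\{v\}$; this includes those with $v'=v$. For at most as many,
$v$ forms a covered pair with a point of $Q'\setminus\{v'\}$. As
$4s\eps<1/4$, some $Q'$ is of neither kind. The exchange of
Lemma~\ref{lem:swap} preserves $\delta$ and lowers the excess, which is a
contradiction. The claim is proved.

\medskip
Remove from $H$ the edges of $G_1$ and the pairs covered by $\mathcal C$.
By (ii), what remains between any two adjacent cells is
$(1-\eps)M$-regular. Apply Fact~\ref{fact:dense} to the cells of each
template set. The resulting cliques are good, and $(1-\eps)Mr_v$ of them
contain $v$. Together with $\mathcal A$ and $\mathcal C$ they cover each
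pair outside $G_0$ once. By (iii), the degree of $v$ is $d_v$.
\end{pf}

\section{Hardness Results}

Let $B,a_1,\dots,a_{3m}$ be an instance of 3-Partition in unary. Multiply
all its numbers by a common factor so that $h:=B+1$ exceeds $h_0$ and $m$.
Take $F$ as in Lemma~\ref{lem:dec}. Let $V$ consist of
\begin{enumerate}
\item the helpers $V(F)$,
\item $3m$ {\bf items}, of weights $133h+a_1,\dots,133h+a_{3m}$, and
\item one point $P$, of weight $t-\theta$.
\end{enumerate}
The helpers have total weight $\theta F/2$, and the items have total weight
$\theta m$. Prescribe degrees by
\[
k_P=F/2+m,\qquad
k_z=\Big\lfloor\frac{c(V)-c_z}{t-c_z}\Big\rfloor\ \text{ for an item }z,
\qquad k_v=\lfloor\kappa_{c_v}F\rfloor\ \text{ for a helper }v,
\]
subject to one adjustment. Put
\[
\Psi=\sum_{v\in V}k_vx_v+\sum_{\{u,v\}\subseteq V}x_ux_v .
\]
If $o_0,o_1,o_2$ are fine points with residues $0,1,2$, then
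$\lambda(x_{o_0}-2x_{o_1}+x_{o_2})=1$. Add $r,-2r,r$ to their degrees, with
$0\le r<\Lambda$ chosen so that $\Lambda$ divides $\lambda(\Psi)$. Finally
put
\begin{equation}\label{eq:b}
b=-\lambda(\Psi)/\Lambda .
\end{equation}
All these integers have polynomial magnitude and are computable in
polynomial time, and every $k_v$ is at least $2$.

\begin{lemma}\label{lem:sound}
If there is a linear system on $V$ with $b$ lines and degrees $k_v$, then
the instance of 3-Partition has a solution.
\end{lemma}
\begin{pf}
Summing over the lines and using (\ref{eq:b}), we get
\[
\sum_L\lambda\langle L\rangle
=b\Lambda+\lambda(\Psi)-\sum_{\{u,v\}\text{ uncovered}}c_uc_v
=-\sum_{\{u,v\}\text{ uncovered}}c_uc_v .
\]
By (\ref{eq:lambda}), every pair is covered and every line has weight $t$
or $t+1$. The lines through $P$ therefore partition $V\setminus\{P\}$ into
$k_P$ sets of weight at least $\theta$. Their total weight is $k_P\theta$,
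so each has weight exactly $\theta$.

Suppose that one of these sets has $f$ fine points and $i$ items. Then
$134f+133i\le399$. It follows that $3f+2i\le6$, with equality only for
$(f,i)=(2,0)$ and $(0,3)$. The sum of $3f+2i$ over all the sets is
$3F+6m=6k_P$, so equality holds for each. Thus the items are divided into
$m$ triples. Each triple has weight at most $\theta=399h+B$, so its numbers
$a_i$ sum to at most $B$. As their total is $mB$, each sum is $B$.
\end{pf}

\begin{lemma}\label{lem:complete}
If the instance of 3-Partition has a solution, then there is a linear
system on $V$ with $b$ lines and degrees $k_v$, in which every line has at
most $s$ points.
\end{lemma}
\begin{pf}
We first construct the lines that contain $P$ or an item. They are of three
kinds.
\begin{enumerate}
\item[(a)] Add $P$ to each triple of the solution. Also partition the
helpers into $F/2$ sets, each with $131$ coarse points and two fine points
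whose residues sum to $h-1$, and add $P$ to each set. These $k_P$ lines
have weight $t$.
\item[(b)] For each pair of items not in a common triple, form a line of
weight $t$ from the pair, one fine point, and coarse points. Use disjoint
sets of helpers for these lines.
\item[(c)] For each item $z$, add $z$ to each set of the partition in the
following claim.
\end{enumerate}

\begin{claim}
The helpers not yet on a line with the item $z$ can be partitioned into
$k'=k_z-(3m-2)$ sets of weight $t-c_z$ or $t+1-c_z$.
\end{claim}
The item lies on $3m-2$ lines of kinds (a) and (b). These have weight $t$
and contain $P$ and all the other items. So the remaining helpers have
total weight $k'(t-c_z)+e$, where $0\le e<t-c_z$. Since $k'/F$ is close to
$200h/(t-c_z)$, we have $F/12<k'<F/11$. Assign the target weight $t+1-c_z$
to $e$ of the sets, and $t-c_z$ to the others.

Give the $i$th set with target $w$ two fine points, with residues $i$ and
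$w-i$ modulo $h$. After this, each residue has $(F-2k')/h+O(h)$ unused fine
points, and the sum of all unused residues is $0$ modulo $h$. Match unused
points of opposite residues for as long as possible. This gives
$\Omega(F/h)$ pairs for each choice of opposite residues, and leaves
$O(h^2)$ points over. While two points are left over, with residues $u$ and
$u'$, break a pair with residues $\pm(u+u')$. Form a triple with residues
$u,u',-u-u'$, and leave over the point of residue $u+u'$. At the end at
most one point is left, and its residue is $0$.

The unused fine points are now in parts of size at most $3$, each with
weight divisible by $h$. Add these parts one at a time to a currently
smallest set. Each set ends with at most $F/k'+3<15$ fine points. Its
weight is less than $15\cdot135h<t-c_z$, and is congruent to its target
modulo $h$. Fill it up to its target with coarse points. The targets sum to
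the total weight, so this uses all the remaining coarse points. The claim
is proved.

\medskip
Every pair containing $P$ or an item is now covered once, and these points
have their prescribed degrees. Each helper lies on at most $3m+1$ lines,
and so is in $O(h)$ covered pairs. Call the sets of helpers in (a) and (c)
{\bf movable}. Among all choices of these partitions, take one that
minimizes the excess of the list of helper parts of all our lines.

Suppose that a pair $\{u,v\}$ of helpers is covered twice. The helper parts
in (b) are disjoint, so the pair lies in a movable set $Q$. The partition
to which $Q$ belongs contains at least $F/h-O(h)$ points $v'$ of weight
$c_v$. Only $O(h)$ of them lie in $Q$, form a covered pair with a point of
$Q$, or lie in a part containing a point that forms a covered pair with
$v$. For any other $v'$, Lemma~\ref{lem:swap} lowers the excess. This is a
contradiction, so our lines form a linear system.

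Let $G_0$ be the graph of pairs of helpers that they cover. For a helper
$v$, let $d_v$ be $k_v$ minus its degree so far. Then $G_0$ has maximum
degree $O(h)$, and $d_v=\kappa_{c_v}F+O(h^2)$. Up to a constant term, the
polynomial $\Theta$ of Lemma~\ref{lem:dec} is $\Psi$ minus the polynomials
of our lines. So $\Lambda$ divides $\lambda(\Theta)$, and
Lemma~\ref{lem:dec} supplies the remaining lines.

The resulting system covers all pairs and has degrees $k_v$. All its lines
have weight $t$ or $t+1$, and hence at most $s$ points. If it has $b'$
lines, then (\ref{eq:lambda}) gives $b'\Lambda+\lambda(\Psi)=0$, so $b'=b$.
\end{pf}

In the two reductions below, if $b\le0$, or if the number of terms to be
appended is negative, we output a fixed negative instance.
Lemma~\ref{lem:complete} and the constructions in the proofs show that this
cannot happen when the instance of 3-Partition has a solution.

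\begin{theorem}\label{th:blocks}
Deciding whether a sequence $(X_1,\dots,X_m)$ is block-compatible for a
given $n$ is NP-complete, even when the input is in unary.
\end{theorem}
\begin{pf}
The problem is in NP by Proposition~\ref{prop:blocks}. For the reduction,
take $b$ as the number of points. The sequence consists of the numbers
$k_v$, $v\in V$, followed by $\binom b2-\sum_v\binom{k_v}2$ terms equal to
$2$.

Suppose that the instance of 3-Partition has a solution, and let
$L_1,\dots,L_b$ be the lines of Lemma~\ref{lem:complete}. The set
$A_v=\{i:v\in L_i\}$ has size $k_v$. Two lines share at most one point, so
each pair in $[b]$ lies in at most one $A_v$. Taking the other pairs as
blocks of size $2$ gives the required design.

Conversely, suppose that the design exists, and let $A_v$ be the block
corresponding to the term $k_v$. Two blocks share at most one element. So
the sets $L_i=\{v:i\in A_v\}$, $i\in[b]$, form a linear system on $V$ with
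degrees $k_v$, and Lemma~\ref{lem:sound} gives a solution.
\end{pf}

\begin{theorem}\label{th:degrees}
For every fixed $k\ge2400$, deciding whether a sequence is the degree
sequence of a linear $k$-uniform hypergraph is NP-complete, even when the
input is in unary.
\end{theorem}
\begin{pf}
The problem is in NP by Proposition~\ref{prop:degrees}. Take the numbers
$k_v$, $v\in V$, followed by $kb-\sum_vk_v$ terms equal to $1$. If the
instance of 3-Partition has a solution, enlarge each line of
Lemma~\ref{lem:complete} to size $k$ with new points of degree $1$.
Conversely, a linear $k$-uniform hypergraph with this degree sequence has
exactly $b$ lines. Their intersections with $V$ form a linear system to
which Lemma~\ref{lem:sound} applies.
\end{pf}

\section{Conclusion}

We showed that the block sizes of pairwise balanced designs are NP-complete
to recognize. Unless P $=$ NP, this rules out any efficiently checkable
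answer to Erd\H{o}s's question. The dual problem for linear $k$-uniform
hypergraphs is NP-complete for every fixed $k\ge2400$. We have not tried to
optimize this constant, or the very large degree of the polynomial that
bounds the reduction. The proof does not cover $3\le k<2400$. In
particular, it leaves open the complexity of recognizing the degree
sequences of partial Steiner triple systems.

\end{document}
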